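# The generalized Kähler cone of a Poisson surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hitchin constructed bihermitian metrics on a del Pezzo surface by running a Hamiltonian flow for a short time. Later general existence theorems also require the Poisson tensor to be small compared with the Kähler class. We remove this restriction in complex dimension two. If a holomorphic Poisson structure on a compact Kähler surface has a zero, then every Kähler class contains a generalized Kähler structure of symplectic type with exactly that Poisson tensor. We also show that Hitchin's own construction can be made to last for any prescribed finite time, but never forever. The long-time statement extends to a class of Poisson manifolds of higher dimension, including the Sklyanin structures on $\mathbb P^3$.

## 1. Introduction

Let $(M,I)$ be a compact connected complex manifold with a holomorphic Poisson structure $\sigma$, and put $Q=\sigma+\bar\sigma$. We view bivectors and 2-forms as maps: $Q\xi=Q(\xi,\cdot)$ and $Fv=F(v,\cdot)$. Call a closed real 2-form $F$ a **solution** if
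$$FI+I^*F+FQF=0. \tag{1}$$
Call a real 2-form $F$ **positive** if $F(v,Iv)>0$ for all $v\ne0$. It need not have type $(1,1)$.

A positive solution defines a bihermitian structure $(g,I,J)$ by
$$J=I+QF,\qquad g(v,v)=F(v,Iv),$$
and its Poisson tensor $\frac12[I,J]g^{-1}$ equals $Q$. Positive solutions are exactly the generalized Kähler structures of symplectic type with first complex structure $I$ and Poisson tensor $Q$ (see [Gu1, BGZ, ASU] and §2). Set
$$\mathcal K(M,\sigma)=\{[F]\in H^2(M,\mathbb R): F\text{ is a positive solution}\}.$$
Up to the normalization of $\sigma$, these are the *$\sigma$-compatible classes* of [ASU, APS], in which the generalized Kähler Calabi problem is posed. For $\lambda>0$ we have $\alpha\in\mathcal K(M,\lambda\sigma)$ if and only if $\lambda\alpha\in\mathcal K(M,\sigma)$. Since (1) is nonlinear, $\mathcal K(M,\sigma)$ is not a priori a cone.

### Previous results

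* Hitchin [H], using an idea of Joyce recorded in [AGG], proved that on a del Pezzo surface $tc_1(M)\in\mathcal K(M,\sigma)$ for *small* $t>0$. He also showed that on a Kähler surface with $c_1\neq0$ every compatible class is Kähler [H, Proposition 4]. Gualtieri [Gu1] extended the short-time construction to ample Poisson line bundles in any dimension.
* Goto [Go1, Go2] proved that every compact Kähler manifold with a holomorphic Poisson structure carries an associated generalized Kähler structure, and Gualtieri [Gu2] gave another construction. When $H^{0,2}(M)=0$, these results place each Kähler class $\alpha$ in $\mathcal K(M,\lambda\sigma)$ for $|\lambda|<\varepsilon(\alpha,\sigma)$.
* Cavalcanti–Gualtieri [CG] and van der Leer Durán [vdL] constructed blow-ups with small exceptional divisor.
* Apostolov–Pym–Streets [APS] recently obtained constant scalar curvature structures for polystable Poisson tensors on Kähler–Einstein Fano manifolds, again for small $|\lambda|$.

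To my knowledge, existence without a smallness assumption was known only in special situations. These include torus-invariant structures [Bo, W, ASU], Poisson tensors that can be rescaled by automorphisms, and Calabi–Yau backgrounds (see [St] for the latest results there). None of these covers $\mathbb P^2$ with $\sigma$ vanishing on a smooth cubic.

### New results

**Theorem A.** *Let $M$ be a compact connected Kähler surface, and let $\sigma$ be a holomorphic Poisson structure with at least one zero. Then $\mathcal K(M,\sigma)$ equals the Kähler cone of $M$.*

The surface need not be del Pezzo or rational, and the divisor of $\sigma$ may be singular, disconnected or non-reduced. If $\sigma$ has no zero, then $M$ is a torus or a K3 surface, and $\mathcal K(M,\sigma)$ is given by Yau's theorem (Remark 9). So the compatible classes are now determined for every compact Kähler Poisson surface.

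Hitchin's construction attaches to a hermitian metric $h$ on $K_M^{-1}$ a flow $\psi_t$ and solutions $H_t\in tc_1(M)$ with $J=\psi_t^*I$. We recall it in §2.

**Theorem B.** *Let $M$ be a del Pezzo surface and $\sigma\ne0$.*

1. *For every $T>0$ there is a metric $h$ on $K_M^{-1}$ of positive curvature such that $H_t$ is positive for all $0<t\le T$.*
2. *For every $h$ of positive curvature, there is some $t>0$ for which $H_t$ is not positive.*

Part 1 is a special case of a result in any dimension. Let $L$ be a holomorphic line bundle with holomorphic sections $\zeta_0,\dots,\zeta_k$, not all zero, and let $B$ be their common zero set. Consider the following condition.

> $(*)$ In each local holomorphic trivialization of $L$ there is a holomorphic vector field $Z$ with $\sigma(d\zeta_j)=\zeta_jZ$ for all $j$.

**Theorem C.** *Suppose that $L$ is ample, that $(*)$ holds, and that $\sigma$ vanishes at every point of $B$. Then for every $T>0$ there is a metric on $L$ of positive curvature whose forms $H_t$ are positive for all $0<t\le T$. In particular, $tc_1(L)\in\mathcal K(M,\sigma)$ for all $t>0$.*

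### Method

Hitchin's Hamiltonian $s$ tends to infinity along the zero set of $\sigma$ and is preserved by the flow. We may therefore flow each level set of $s$ for a different time. If this time increases slowly enough with $s$, positivity only has to be checked along the zero set (§3). On a surface this lets us move a compatible class by any amount in the direction $c_1$, provided it stays positive on the components of the anticanonical curve (§5). The minimal model program with scaling then reduces Theorem A to a short-time statement at the boundary of the Kähler cone (§6).

## 2. Solutions and Hitchin's flow

This section is essentially contained in [H, Gu1]. We include proofs to fix signs. Our convention is $d^cf=-I^*df$, so that $dd^c=2i\partial\bar\partial$. Norms $|v|$ refer to a fixed background metric.

### Linear algebra

Since $Q$ has type $(2,0)+(0,2)$, we have $IQ=QI^*$. Write $E_I(F)$ for the left side of (1), and put $J=I+QF$, so that $J^*=I^*+FQ$. Then
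$$J^2=-1+QE_I(F),\qquad JQ=QJ^*,\qquad E_I(F+N)=E_I(F)+E_J(N). \tag{2}$$
Both $Q$ and $JQ$ are skew, so
$$F(v,Iv)=F(v,Jv),\qquad Q(\xi,J^*\xi)=0. \tag{3}$$

If $F$ is a solution, then $J$ is an integrable complex structure [Gu1]. In our cases this can be seen directly. In Theorems B and C, $J$ is a pullback of $I$. On a surface with $\sigma\neq0$, the tensor $Q$ is invertible on a dense open set. There $Q^{-1}$ and $Q^{-1}J=Q^{-1}I+F$ are closed, so $Q^{-1}-iQ^{-1}J$ is a closed nondegenerate $(2,0)$-form for $J$.

Equation (1) says that $F(v,Iw)=F(w,Jv)$. Thus $F(\cdot,I\cdot)=g+b$ and $F(\cdot,J\cdot)=g-b$, with $g$ symmetric and $b$ skew. If $F$ is positive, then $g$ is a hermitian metric for both $I$ and $J$, and the hermitian forms $\omega_I,\omega_J$ are the respective $(1,1)$-parts of $F$. Splitting $dF=0$ into types gives the generalized Kähler equations $d^c_I\omega_I=db=-d^c_J\omega_J$. Finally, $g=-\frac12F(I+J)$ gives $Qg=\frac12[I,J]$.

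### The flow

For a real function $f$ we have
$$\mathcal L_{-Qdf}\,I=Q\,dd^cf. \tag{4}$$
Indeed, both sides are real, and in holomorphic coordinates both send $\partial/\partial\bar z_l$ to $-2i\,\sigma\big(\sum_j f_{j\bar l}\,dz_j\big)$.

Assume $(*)$, and let $h$ be any hermitian metric on $L$. Locally $|\zeta|_h^2=|\zeta|^2e^{-\mu}$, and the curvature form $\Theta=\frac1{4\pi}dd^c\mu$ represents $c_1(L)$. On $U=M\setminus B$ put
$$s=-\frac1{4\pi}\log\sum_j|\zeta_j|_h^2,\qquad X=-Q\,ds,\qquad P=\Theta-dd^cs .$$
The function $s$ tends to $+\infty$ along $B$. Locally $P=\frac1{4\pi}dd^c\log\sum|\zeta_j|^2$, so $P$ is a closed semipositive $(1,1)$-form on $U$.

By $(*)$ we have $Q\,d\log\sum|\zeta_j|^2=Z+\bar Z$. Hence
$$X=\tfrac1{4\pi}\,(Z+\bar Z-Q\,d\mu) \tag{5}$$
extends smoothly to $M$. Since $Z$ is holomorphic, (4) gives $QP=0$, and so also $PQ=0$. It follows that
$$\mathcal L_XQ=0,\qquad \mathcal L_XI=Q\Theta$$
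on $U$, and hence on $M$.

Let $\psi_t$ be the flow of $X$. Since $ds(X)=0$ and the level sets of $s$ are compact, $\psi_t$ preserves $s$, $U$ and $B$. It preserves $P$ because $i_XP=0$. Define
$$H_t=\int_0^t\psi_u^*\Theta\,du .$$
Then $\psi_t^*I=I+QH_t$.

**The surface case.** Let $\dim_{\mathbb C} M=2$ and $\sigma\ne0$. Take $L=K_M^{-1}$ and the single section $\zeta_0=\sigma$. If $\sigma=w\,\partial_1\wedge\partial_2$ locally, then $(*)$ holds with
$$Z=(\partial_1w)\,\partial_2-(\partial_2w)\,\partial_1, \tag{6}$$
and $P=0$. On $U$ we have $H_t=\psi_t^*\omega'-\omega'$, where $\omega'=Q^{-1}I$. Up to constant normalizations, this is the construction of [H].

**Lemma 1.** *Let $F$ be a solution and $J=I+QF$. Then*
$$F_t:=\psi_t^*F+H_t$$
*is a solution in the class $[F]+tc_1(L)$, and $J_t:=I+QF_t$ equals $\psi_t^*J$. On $U$,*
$$F_t=F+tP+d\int_0^t\theta_u\,du,\qquad\text{where }\ \theta_u=-J_u^*ds=\psi_u^*\theta_0. \tag{7}$$

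*Proof.* The statements about the class and about $J_t$ are immediate. Put $I_t=\psi_t^*I$. Then
$$\frac d{dt}E_I(H_t)=\dot H_tI_t+I_t^*\dot H_t=\psi_t^*(\Theta I+I^*\Theta)=0,$$
so $E_I(H_t)=0$. By (2), $E_I(F_t)=E_{I_t}(\psi_t^*F)=\psi_t^*E_I(F)=0$.

Next, $\dot F_t=\psi_t^*(\Theta+d\,i_XF)$. On $U$ we have
$$\Theta+d\,i_XF=P+d(-I^*ds-FQ\,ds)=P+d\theta_0 .$$
Integrating in $t$ gives (7). ∎

## 3. Flowing for a variable time

Let $F$ be a solution. Let $\tau:\mathbb R\to[0,T]$ be smooth, nondecreasing, and equal to $T$ for large arguments. On $U$ define
$$G=F+TP+d\Big(\int_0^{\tau(s)}\theta_u\,du\Big). \tag{8}$$
Below, $\tau$ and $\tau'$ are evaluated at $s$. The symbol $F_\tau$ denotes the form whose value at $x$ is $(F_t)_x$ with $t=\tau(s(x))$, and similarly for $J_\tau$ and $\theta_\tau$.

**Lemma 2.** *The form $G$ extends to a solution on $M$ which equals $F_T$ near $B$ and is cohomologous to $F_T$. On $U$,*
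$$G(v,Iv)\ \ge\ F_\tau(v,Iv)-\frac{\tau'}4\Big(F_\tau(v,X)^2+F_\tau(v,J_\tau X)^2\Big). \tag{9}$$

The point of (9) is that the error involves only the smooth vector field $X$, and not the unbounded form $ds$.

*Proof.* By (7), $G-F_T=-d\int_{\tau(s)}^T\theta_u\,du$. The 1-form being differentiated vanishes near $B$. So $G$ extends smoothly, is closed, equals $F_T$ near $B$, and is cohomologous to $F_T$.

Expanding (8) gives
$$G=F_\tau+N,\qquad N=(T-\tau)P+\tau'\,ds\wedge\theta_\tau .$$
The rest of the proof is pointwise. The form $ds\wedge\theta_\tau=-ds\wedge J_\tau^*ds$ has type $(1,1)$ for $J_\tau$. So does $P$, because $PJ_\tau=PI$ and $J_\tau^*P=I^*P$. Moreover $NQN=0$, because $QP=0$, $PQ=0$, and $Q(ds,\theta_\tau)=0$ by (3). Hence $E_{J_\tau}(N)=0$, and (2) gives $E_I(G)=0$.

For (9), put
$$a=ds(v),\qquad b=\theta_\tau(v),\qquad a'=F_\tau(v,J_\tau X),\qquad b'=F_\tau(v,X).$$
We have $Iv=J_\tau v-QF_\tau v$, $\ Q\,ds=-X$ and $Q\theta_\tau=J_\tau X$. Since $Q$ is skew, it follows that
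$$ds(Iv)=-b-b',\qquad\theta_\tau(Iv)=a+a'.$$
Therefore
$$(ds\wedge\theta_\tau)(v,Iv)=a(a+a')+b(b+b')\ge-\tfrac14\big(a'^2+b'^2\big).$$
Since $\tau'\ge0$ and $(T-\tau)P\ge0$, inequality (9) follows. ∎

**Proposition 3.** *Let $F$ be a positive solution. Suppose that $F_t$ is positive on $T_xM$ for all $x\in B$ and $t\in[0,T]$. Then $[F]+Tc_1(L)$ contains a positive solution which equals $F_T$ near $B$.*

*Proof.* By compactness there are constants $c,\Lambda>0$ and $R$ such that, for all $t\in[0,T]$,
$$F_t(v,Iv)\ge c|v|^2\ \text{ on }\{s\ge R\},\qquad F_t(v,X)^2+F_t(v,J_tX)^2\le\Lambda|v|^2\ \text{ on }M.$$
Choose $\tau$ with $\tau=0$ on $(-\infty,R]$, with $0\le\tau'\le2c/\Lambda$, and with $\tau=T$ for large arguments. On $\{s\le R\}$ we have $G=F$. On $\{s\ge R\}$, inequality (9) gives $G(v,Iv)\ge\frac c2|v|^2$. Along $B$ we have $G=F_T$. ∎

## 4. Proofs of Theorems B and C

### Proof of Theorem C and Theorem B(1)

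Start with any metric $h$ whose curvature $\Theta$ is positive, and take $F=0$. Then $F_t=H_t$ and $\theta_t=\psi_t^*d^cs$.

The family $H_t/t=\int_0^1\psi_{tu}^*\Theta\,du$ extends smoothly to $t=0$, where it equals $\Theta$. At points of $B$ we have $Q=0$, hence $\psi_u^*I=I$. So $d\psi_u$ is complex linear there, and $\psi_u^*\Theta$ is positive there. Thus $H_t/t$ is positive over the compact set $(M\times\{0\})\cup(B\times[0,T])$.

Consequently there are $c,\Lambda>0$, $\varepsilon\in(0,1)$ and $R$ such that, for $t\in[0,T]$,
$$H_t(v,Iv)\ge ct|v|^2\quad\text{if }t\le\varepsilon T\text{ or }s\ge R, \tag{10}$$
$$H_t(v,X)^2+H_t(v,J_tX)^2\le\Lambda t|v|^2\quad\text{everywhere}. \tag{11}$$

Choose a smooth function $\chi:\mathbb R\to\mathbb R$ with
$$\chi'=\varepsilon\ \text{ on }(-\infty,R],\qquad0\le\chi''\le\frac{2c}{\Lambda T},\qquad\chi(r)=r\ \text{ for large }r.$$
The function $\chi(s)-s$ vanishes near $B$, so $\tilde h=h\,e^{-4\pi(\chi(s)-s)}$ is a smooth metric on $L$. Its Hamiltonian is $\chi(s)$. Its curvature equals $\Theta$ near $B$, and on $U$ it is
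$$\tilde\Theta=P+d\big(\chi'(s)\,d^cs\big)=\chi'\Theta+(1-\chi')P+\chi''\,ds\wedge d^cs>0 .$$

The vector field of $\tilde h$ is $\chi'(s)X$, with flow $\tilde\psi_u(x)=\psi_{u\chi'(s(x))}(x)$. By (3), $(d^cs)(X)=0$, so the chain rule gives $\tilde\psi_u^*d^cs=\theta_{u\chi'(s)}$. Hence, for $0<t\le T$,
$$\tilde H_t=\int_0^t\tilde\psi_u^*\tilde\Theta\,du=tP+d\int_0^t\chi'(s)\,\theta_{u\chi'(s)}\,du=tP+d\int_0^{t\chi'(s)}\theta_u\,du .$$
This is (8) with $F=0$, final time $t$, and $\tau=t\chi'$.

On $\{s\le R\}$ we have $\tau\le\varepsilon T$, so (10) applies to $H_\tau$ at every point of $U$. Also $\tau'\le2c/\Lambda$. Now (9) and (11) give
$$\tilde H_t(v,Iv)\ge\tfrac12c\,\tau|v|^2\ge\tfrac12c\,\varepsilon t|v|^2$$
on $U$, and by continuity on $M$. This proves Theorem C. Theorem B(1) is the surface case of §2. ∎

### Proof of Theorem B(2)

Suppose that $H_t$ is positive for all $t>0$. Let $x\in U$ be a minimum point of $s$, with Hessian $S\ge0$. Then $X(x)=0$ and $d\psi_t|_x=e^{tA}$, where $A=-QS$. This linear flow preserves $S$. Since $Q_x$ is invertible, $\ker A=\ker S$. At $x$ we have
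$$J_t=e^{-tA}Ie^{tA},\qquad H_t=(e^{tA})^*\omega'-\omega'.$$

*Suppose $A$ is nilpotent.* Then $p(t)=\frac14\operatorname{tr}(-IJ_t)$ is a polynomial with $p(0)=1$. For $t>0$ the map $-IJ_t$ is orthogonal for the metric defined by $H_t$, so $|p(t)|\le1$. Hence $p\equiv1$. An orthogonal map of $\mathbb R^4$ with trace $4$ is the identity, so $J_t=I$. Then $H_t=0$ at $x$, a contradiction.

*Suppose $A$ is not nilpotent.* Write $T_xM=V_0\oplus V_1$, where both summands are $A$-invariant, $A$ is nilpotent on $V_0$, and $A$ is invertible on $V_1\ne0$. On $V_1$ the form $S$ is positive definite and $A$ is $S$-skew and invertible. So $\dim V_1$ is $2$ or $4$.

It follows that $W=V_1\oplus\ker A$ has dimension at least $3$, and that $e^{tA}|_W$ lies in a compact group. Choose $0\ne v\in W\cap IW$, and choose $t_n\to\infty$ with $e^{t_nA}|_W\to\mathrm{id}$. The function $q(t)=H_t(v,Iv)$ has $q(0)=0$ and $q'(0)=\Theta(v,Iv)>0$. So $q(-\delta)<0$ for some $\delta>0$. But $q(t_n-\delta)\to q(-\delta)$, again a contradiction. ∎

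### Examples

**Plane cubics.** Let $\sigma$ vanish on a smooth cubic $C\subset\mathbb P^2$. Hitchin observed that $\psi_t|_C$ is a translation, and related it to the data defining a noncommutative plane [H, §6]. His theorem produces translations near the identity. By (5) and (6), $X^{1,0}|_C$ is a nonzero holomorphic vector field, independent of $h$ and complex linear in $\sigma$. Apply Theorem B(1) with $T=1$ to $\lambda\sigma$ for each $\lambda\in\mathbb C^*$. It follows that *every* translation of $C$ arises from one of Hitchin's bihermitian metrics.

**Threefolds.** Let $M$ be a Fano threefold with $K_M^{-1}=L^2$, and let $\zeta_0,\zeta_1$ be independent sections of $L$. Under $\Lambda^2T^{1,0}M\cong\Omega_M^1\otimes K_M^{-1}$, the integrable form $\zeta_0\,d\zeta_1-\zeta_1\,d\zeta_0$ defines a Poisson structure which vanishes on $B$. Condition $(*)$ holds because
$$d\zeta_j\wedge(\zeta_0\,d\zeta_1-\zeta_1\,d\zeta_0)=\zeta_j\,d\zeta_0\wedge d\zeta_1\qquad(j=0,1).$$
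If $b_2(M)=1$, Theorem C shows that every Kähler class is compatible. This covers the Sklyanin structures on $\mathbb P^3$, which come from pencils of quadrics, and hyperplane pencils on cubic threefolds.

## 5. Inflation along the anticanonical curve

In this section $M$ is a compact surface, $\sigma\ne0$ has a zero, and we use the surface case of §2. Write $c_1=c_1(M)$. We do not assume that $\Theta$ is positive.

Let $C$ be the zero set of $\sigma$ with its *reduced* structure, and let $\Sigma$ be its finite singular set. Let $TC\subset TM|_C$ be the union of the Zariski tangent spaces. Thus $T_xC$ is the tangent line for $x\notin\Sigma$, and $T_xC=T_xM$ for $x\in\Sigma$. The unit vectors in $TC$ form a compact set. Equality or positivity of 2-forms "on $TC$" refers to their restrictions to each $T_xC$.

Our goal is the following statement. The name is borrowed from the symplectic inflation of Lalonde and McDuff.

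**Proposition 4 (inflation).** *Let $\alpha\in\mathcal K(M,\sigma)$ and $T>0$. If $(\alpha+Tc_1)\cdot C_i>0$ for every irreducible component $C_i$ of $C$, then $\alpha+Tc_1\in\mathcal K(M,\sigma)$.*

Fix a metric $h$ on $K_M^{-1}$. For $f\in C^\infty(M,\mathbb R)$, the metric $he^{-4\pi f}$ has Hamiltonian $s+f$, curvature $\Theta+dd^cf$, and vector field $X-Q\,df$. Write $\psi_t^f$ for its flow, and $F_t^f$ for the corresponding forms in Lemma 1.

**Lemma 5.**

1. *The flow $\psi_t^f$ preserves $C$ and $TC$. Its differential is complex linear at points of $C$, and the restriction of the differential to $TC$ is independent of $f$.*
2. *For every smooth function $k$, we have $\psi_t^*dd^ck=dd^c(\psi_t^*k)$ on $TC$.*

*Proof.* The tensor $Q$ vanishes on $C$, and it vanishes to second order at $\Sigma$.

(1) We know from §2 that the flows preserve $C$. By (5) and (6) they fix $\Sigma$ pointwise, so they preserve $TC$. Complex linearity follows from $\psi_t^*I=I+QH_t$, which holds for each choice of metric. Since $Q\,df$ vanishes on $C$, the flows $\psi_t^f$ and $\psi_t$ agree on $C$. So their differentials agree on $T(C\setminus\Sigma)$. At a point of $\Sigma$, the two vector fields vanish and have the same linearization.

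(2) The 1-form $\psi_t^*d^ck-d^c(\psi_t^*k)=-H_tQ\,d(\psi_t^*k)$ vanishes on $C$, and to second order at $\Sigma$. So its exterior derivative vanishes on $TC$. ∎

Next we show that in Proposition 3 only directions tangent to $C$ matter.

**Lemma 6.** *Let $F$ be a positive solution. Suppose that $F_t^f$ is positive on $TC$ for all $t\in[0,T]$. Then $[F]+Tc_1$ contains a positive solution which equals $F_T^f$ on $TC$.*

*Proof.* Let $\rho$ be the squared norm of the canonical section of $\mathcal O(C)$, for some hermitian metric. Let $y$ be a local reduced equation of $C$. At points of $C$ we have $d\rho=0$, and $dd^c\rho$ is a positive multiple of $i\,dy\wedge d\bar y$. So $dd^c\rho$ is semipositive there, with null space exactly $T_xC=\ker dy$.

The vector field $Q\,d\rho$ vanishes to second order along $C$. Hence, for any constant $A$, the flows $\psi_t^{f+A\rho}$ and $\psi_t^f$ have the same differential at all points of $C$. At those points,
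$$F_t^{f+A\rho}=F_t^f+A\int_0^t(\psi_u^f)^*dd^c\rho\,du .$$

Evaluate this on $(v,Iv)$, where $t\in[0,T]$ and $v\in TM|_C$ is a unit vector. The integral is nonnegative, and it vanishes only if $t=0$ or $v\in TC$. In both of these cases the first term is positive. By compactness, the sum is positive for all such $(t,v)$ once $A$ is large.

Now apply Proposition 3 to the metric $he^{-4\pi(f+A\rho)}$. The resulting solution equals $F_T^{f+A\rho}$ near $C$, and this form equals $F_T^f$ on $TC$. ∎

The next lemma uses the standard gluing technique of Richberg and Demailly.

**Lemma 7.** *Let $\Phi$ be a real 2-form on $M$ with $\int_{C_i}\Phi>0$ for all $i$. Then $\Phi+dd^ck$ is positive on $TC$ for some $k\in C^\infty(M,\mathbb R)$.*

*Proof.* On the normalization of $C$, solve a Laplace equation to find a smooth function $k_1$ with $\Phi+dd^ck_1>0$. Regard $k_1$ as a bounded function on $C\setminus\Sigma$.

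Choose disjoint coordinate balls $\{|z|<3\}$ centred at the points of $\Sigma$. Choose $\ell\in C^\infty(M\setminus\Sigma)$ equal to $\log|z|^2$ on each $\{0<|z|\le2\}$. There $dd^c\ell\ge0$. So for small $\varepsilon>0$, the function $k_2=k_1+\varepsilon\ell$ satisfies $\Phi+dd^ck_2>0$ on $C\setminus\Sigma$. It tends to $-\infty$ at $\Sigma$.

On each ball put $k_3=A|z|^2-A'$. First choose $A$ so that $\Phi+dd^ck_3$ is positive in all directions on $\{|z|\le2\}$. Then choose $A'$ so that $k_3<k_2-1$ on $C\cap\{1\le|z|\le2\}$.

Let $m$ be a regularized maximum [De, I.5.18]. It is smooth, convex and nondecreasing in each variable, it satisfies $m(a+r,b+r)=m(a,b)+r$, and it equals $\max(a,b)$ when $|a-b|\ge1$. Its partial derivatives $m_a,m_b$ are nonnegative with sum $1$. So on $C\cap\{0<|z|\le2\}$,
$$\Phi+dd^cm(k_2,k_3)\ge m_a\,(\Phi+dd^ck_2)+m_b\,(\Phi+dd^ck_3)>0 .$$

Replace $k_2$ by $m(k_2,k_3)$ on these sets. The resulting function is smooth on $C\setminus\Sigma$ and equals $k_3$ near $\Sigma$. Extend it to a smooth function $k$ on $M$ which equals $k_3$ near $\Sigma$. At a smooth point of $C$, the restriction of $dd^ck$ to $T_xC$ depends only on $k|_C$. So $k$ has the required property. ∎

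**Proof of Proposition 4.** Let $F\in\alpha$ be a positive solution. Then $\alpha\cdot C_i>0$, so $(\alpha+tc_1)\cdot C_i>0$ for all $t\in[0,T]$. The form
$$\Phi_t=\psi_{-t}^*F_t=F+\int_0^t\psi_{-u}^*\Theta\,du$$
represents $\alpha+tc_1$, so Lemma 7 applies to it.

Positivity of $\Phi_t+dd^ck$ on $TC$ is an open condition in $t$ and a convex condition in $k$. It holds with $k=0$ for small $t$. A partition of unity on $[0,T]$ therefore gives a smooth family $k_t$, with $k_0=0$, such that $\Phi_t+dd^ck_t$ is positive on $TC$ for all $t\in[0,T]$.

Put $f_t=\psi_t^*(\partial k_t/\partial t)$. By Lemma 5(2),
$$\Phi_t+dd^ck_t=F+\int_0^t\psi_{-u}^*(\Theta+dd^cf_u)\,du\qquad\text{on }TC.$$
Let $t_j=jT/n$, and put $\hat f_u=f_{t_j}$ for $t_j\le u<t_{j+1}$. By uniform convergence, for large $n$ the forms
$$\Psi_t=F+\int_0^t\psi_{-u}^*(\Theta+dd^c\hat f_u)\,du$$
are positive on $TC$ for all $t\in[0,T]$. By Lemma 5(1), so are the forms $\psi_t^*\Psi_t$.

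We now construct positive solutions $G_j\in\alpha+t_jc_1$ such that $G_j=\psi_{t_j}^*\Psi_{t_j}$ on $TC$. Take $G_0=F$. Given $G_j$, put $f=f_{t_j}$. For $0\le r\le T/n$, Lemma 5(1) gives
$$(G_j)_r^f=\psi_r^*G_j+\int_0^r\psi_u^*(\Theta+dd^cf)\,du=\psi_{t_j+r}^*\Psi_{t_j+r}\qquad\text{on }TC .$$
This is positive on $TC$, so Lemma 6 provides $G_{j+1}$. Finally, $G_n$ is a positive solution in $\alpha+Tc_1$. ∎

## 6. Proof of Theorem A

Inflation needs a starting point. We obtain it by flowing a degenerate solution for a short time. Cavalcanti and Gualtieri [CG] used this idea for blow-ups.

**Lemma 8.** *In the setting of §2, let $F$ be a solution such that $F(v,Iv)\ge0$, with equality only when $Fv=0$. Suppose that $\Theta(v,Iv)>0$ for every nonzero $v$ with $Fv=0$. Then $F_t$ is positive for all small $t>0$.*

*Proof.* By (3) and the identity $J_t=\psi_t^*J$, it suffices to show that $(\psi_{-t}^*F_t)(v,Jv)>0$ for all unit vectors $v$. Uniformly in $v$,
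$$(\psi_{-t}^*F_t)(v,Jv)=F(v,Iv)+t\,\Theta(v,Jv)+O(t^2).$$
Where the first term vanishes we have $Fv=0$, hence $Jv=Iv$ and $\Theta(v,Jv)>0$. So $\Theta(v,Jv)$ has a positive lower bound on an open neighbourhood of this compact set of unit vectors. Outside that neighbourhood, $F(v,Iv)$ has a positive lower bound. The claim follows. ∎

We use two standard results on a smooth projective surface.

* **Nakai–Moishezon criterion for real classes** [CP]. A real divisor class is ample if it has positive square and positive degree on every irreducible curve.
* **Base point free theorem for real divisors** [BCHM, Theorem 3.9.1]. Suppose that $\beta$ is a nef real divisor class and that $a\beta-K_M$ is ample for some $a>0$. Then $\beta=\pi^*\gamma$, where $\pi:M\to Y$ is a surjective morphism with connected fibres onto a normal projective variety, and $\gamma$ is an ample real class on $Y$.

If $\sigma=0$, positive solutions are Kähler forms and there is nothing to prove. So let $\sigma\ne0$. Then $-K_M$ is represented by a nonzero effective divisor, so $H^0(M,K_M)=0$. Hence $M$ is projective, $H^2(M,\mathbb R)$ is spanned by divisor classes, and the Kähler cone is the ample cone.

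**Compatible classes are Kähler.** This is Hitchin's argument. A positive solution $F$ has positive integral on every curve. Positive forms are nondegenerate and form a convex set containing the Kähler forms, so $[F]^2>0$. By the Nakai–Moishezon criterion, $[F]$ is ample.

**Kähler classes are compatible.** We use induction on $b_2(M)$, assuming the theorem for all surfaces with smaller $b_2$. Let $\alpha$ be the class of a Kähler form $\kappa$, and put
$$T=\sup\{t:\ \alpha-tc_1\text{ is ample}\},\qquad\beta=\alpha-Tc_1 .$$
We have $T>0$ because the ample cone is open, and $T<\infty$ because $\alpha\cdot c_1>0$. The class $\beta$ is nef but not ample, and $\beta/T-K_M=\alpha/T$ is ample. So $\beta=\pi^*\gamma$ as in the base point free theorem, and $\pi$ is not an isomorphism.

*Claim: $Y$ is smooth, and $\gamma$ contains a closed positive form $F_Y$ such that $\pi^*F_Y$ is a solution on $(M,\sigma)$.*

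If $Y$ is a point, take $F_Y=0$.

If $Y$ is a curve, it is smooth because it is normal. Take a Kähler form $F_Y\in\gamma$. At each point, $F=\pi^*F_Y$ is a multiple of a form $\xi\wedge I^*\xi$. So $F$ has type $(1,1)$, and $FQF=0$ because $Q(\xi,I^*\xi)=0$. Thus (1) holds.

If $Y$ is a surface, then $\pi$ is birational and contracts at least one curve. The contracted curves have a negative definite intersection matrix. Each contracted curve $E$ has $K_M\cdot E=-\alpha\cdot E/T<0$, so it is a $(-1)$-curve by adjunction. Two distinct such curves $E,E'$ are disjoint, since $(E+E')^2<0$. Hence $Y$ is smooth, $\pi$ is the blow-up of finitely many distinct points, and $b_2(Y)<b_2(M)$.

By Hartogs' theorem, $\sigma$ descends to a nonzero holomorphic Poisson structure $\sigma_Y$ with $\sigma_Y\circ\pi=(\Lambda^2d\pi)(\sigma)$. It vanishes at the blown-up points, because $d\pi$ has rank one along the exceptional curves. By induction, $\gamma$ contains a positive solution $F_Y$ for $(Y,\sigma_Y)$. The smooth closed form $\pi^*F_Y$ satisfies (1) away from the exceptional curves, and hence everywhere. This proves the claim.

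Put $F=\pi^*F_Y\in\beta$. Since $\pi$ is holomorphic and $F_Y$ is positive, we have $F(v,Iv)\ge0$, and
$$F(v,Iv)=0\iff d\pi(v)=0\iff Fv=0 .$$
Let $\kappa_Y\in\gamma$ be a Kähler form (zero if $Y$ is a point), and set
$$\Theta=(\kappa-\pi^*\kappa_Y)/T .$$
This is a closed real $(1,1)$-form in $c_1$. By the $dd^c$-lemma it is the curvature form of a metric on $K_M^{-1}$. It is positive on $\ker d\pi$. So Lemma 8 gives
$$\beta+\varepsilon c_1\in\mathcal K(M,\sigma)\qquad\text{for some }\varepsilon\in(0,T).$$

The class $\alpha=(\beta+\varepsilon c_1)+(T-\varepsilon)c_1$ is Kähler, so it is positive on every component of $C$. Proposition 4 now gives $\alpha\in\mathcal K(M,\sigma)$. ∎

**Remark 9 (the known case without zeros).** Suppose $\sigma$ has no zero, and put $\omega=Q^{-1}$ and $\omega'=Q^{-1}I$. As in [AGG, H], equation (1) is equivalent to $F\wedge\omega=0$ and $(F+\omega')^2=\omega^2$. Hence
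$$\mathcal K(M,\sigma)=\{\alpha:\ \alpha\cdot[\omega]=0,\ \ (\alpha+[\omega'])^2=[\omega]^2,\ \ \alpha^{1,1}\text{ is Kähler}\}.$$
The last condition is necessary because, on a Kähler surface, the $(1,1)$-part of the class of a taming symplectic form is Kähler [LZ]. Conversely, such a class has the form $\alpha^{1,1}+b[\omega']$ with $b\in\mathbb R$. If $\kappa\in\alpha^{1,1}$ is Yau's Ricci-flat Kähler form, then $\kappa+b\,\omega'$ is a positive solution.

Here $(\alpha^{1,1})^2=(1-(1+b)^2)[\omega]^2>0$, so $-2<b<0$ and $\alpha^2=-2b[\omega]^2<4[\omega]^2$. Thus compatible classes have bounded volume, and the hypothesis in Theorem A that $\sigma$ has a zero cannot be dropped.

## References

[AGG] V. Apostolov, P. Gauduchon, G. Grantcharov, *Bihermitian structures on complex surfaces*, Proc. London Math. Soc. 79 (1999).

[APS] V. Apostolov, B. Pym, J. Streets, *Poisson K-stability and the semiclassical Yau–Tian–Donaldson correspondence*, arXiv:2607.06688.

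[ASU] V. Apostolov, J. Streets, Y. Ustinovskiy, *The Riemannian and symplectic geometry of the space of generalized Kähler structures*, Comment. Math. Helv. 100 (2025), 147–223.

[BCHM] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).

[BGZ] F. Bischoff, M. Gualtieri, M. Zabzine, *Morita equivalence and the generalized Kähler potential*, arXiv:1804.05412.

[Bo] L. Boulanger, *Toric generalized Kähler structures*, arXiv:1509.06785.

[CG] G. Cavalcanti, M. Gualtieri, *Blowing up generalized Kähler 4-manifolds*, arXiv:1106.1481.

[CP] F. Campana, T. Peternell, *Algebraicity of the ample cone of projective varieties*, J. Reine Angew. Math. 407 (1990).

[De] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book.

[Go1] R. Goto, *Deformations of generalized complex and generalized Kähler structures*, arXiv:0705.2495.

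[Go2] R. Goto, *Unobstructed K-deformations of generalized complex structures and bihermitian structures*, arXiv:0911.2958.

[Gu1] M. Gualtieri, *Branes on Poisson varieties*, in *The Many Facets of Geometry*, Oxford University Press, 2010.

[Gu2] M. Gualtieri, *Generalized Kähler metrics from Hamiltonian deformations*, arXiv:1807.09704.

[H] N. Hitchin, *Bihermitian metrics on Del Pezzo surfaces*, J. Symplectic Geom. 5 (2007), 1–8; arXiv:math/0608213.

[LZ] T.-J. Li, W. Zhang, *Comparing tamed and compatible symplectic cones and cohomological properties of almost complex manifolds*, Comm. Anal. Geom. 17 (2009).

[St] J. Streets, *Pluriclosed flow on Kähler manifolds*, arXiv:2611.11614.

[vdL] J. L. van der Leer Durán, *Blow-ups in generalized Kähler geometry*, arXiv:1603.05838.

[W] Y. Wang, *Toric generalized Kähler structures*, arXiv:1811.06848.
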